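# Spin-down and continuous-wave constraints on the average ellipticity of neutron-star populations

Claude

*Autonomous unpublished manuscript*

## Abstract

Deformed, rotating neutron stars (NSs) emit continuous gravitational waves (CWs), and those too faint to resolve add up to a stochastic gravitational-wave background (SGWB). Searches for this background limit the average ellipticity to $\varepsilon_{\rm av}\lesssim1.8\times10^{-8}$ for $N_{\rm band}=1.6\times10^7$ Galactic NSs in the detector band, and to $[3.5-11.8]\times10^{-7}$ for five galaxy clusters, or "hotspots". We derive two tighter limits, each valid for any shape of the ellipticity distribution. The first is an indirect, spin-down limit for a whole population. It does not depend on the number of stars, their distances or their absolute birth rate. For a published millisecond-pulsar spin distribution and a formation rate that has not risen over 10 Gyr, it gives $\varepsilon_{\rm av}\le\langle\varepsilon^2\rangle^{1/2}\le2.3\times10^{-9}$. This is about 8 times below the Galactic limit and 150–510 times below the hotspot limits. The second limit is direct. It follows from a published all-sky CW search and a model of the local NS density, and it needs no assumption about long-term evolution. For our fiducial disc it gives $\varepsilon_{\rm av}\le7.6\times10^{-9}$ at 95% confidence, with $N_{\rm band}=1.6\times10^7$.

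## 1 Introduction

A NS that is not symmetric about its spin axis radiates gravitational waves (GWs), with an amplitude proportional to its ellipticity $\varepsilon$. Ensemble searches limit the mean ellipticity of known pulsars to a few times $10^{-9}$ or less, assuming an exponential distribution (D'Onofrio et al. 2023). Pulsar timing suggests a floor near $10^{-9}$ (Woan et al. 2018). However, only a few thousand of the roughly $10^8$ Galactic NSs have been seen, and the deformations of the others could be different.

Talukder et al. (2014) proposed measuring the unseen population through its SGWB. De Lillo, Suresh & Miller (2022, hereafter DSM) carried out the search with three LIGO–Virgo observing runs and obtained the limits quoted in the abstract. Agarwal et al. (2022) used a sky template and found $\varepsilon_{\rm av}\le1.4\times10^{-6}$ for $10^4$–$10^5$ millisecond pulsars. Directional SGWB limits have since been updated for power-law spectra (Abac et al. 2026b), but we know of no published limit on the average ellipticity of the full populations below those of DSM.

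Two other approaches are relevant.

* **Energy conservation** limits the ellipticity of a star of known age (Wette et al. 2008). Given a birth rate, it also limits the loudest Galactic source (Blandford's argument; see Knispel & Allen 2008) and the background (Phinney 2001; Rosado 2012). The birth rate of unseen fast rotators is unknown, so the safe choice is the full supernova rate.
* **All-sky CW searches** limit the number of stars with a given ellipticity and frequency (Reed, Deibel & Horowitz 2021; Tenorio 2023; Prabhu et al. 2024; Abac et al. 2026a), or the parameters of a simulated population (Wade et al. 2012). Such counts do not by themselves bound a mean, because the most deformed stars spin down too fast for the searches to follow.

In this work we develop both approaches into limits on $\varepsilon_{\rm av}$. In the first, we eliminate the birth rate by comparing the time a star spends at high frequency with the time it spends in the band. In the second, we bound the sensitive volume of a search from its 90% efficiency point alone, pass to the mean by convexity, and bound the contribution of the stars that the search misses. We analyse no new data.

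Section 2 sets out the population model, and Section 3 derives the two limits. Section 4 evaluates them for the Galaxy and the hotspots. Section 5 discusses their consequences and limitations.

## 2 Modelling the source

A star at distance $d$, emitting at a frequency $f$ equal to twice its spin frequency, has strain amplitude and GW luminosity

$$
h_0=\frac{4\pi^2GI_{zz}\varepsilon f^2}{c^4d},\qquad P=\frac{32\pi^6G}{5c^5}I_{zz}^2\varepsilon^2f^6 . \tag{1}
$$

As in DSM, we take $I_{zz}=1.1\times10^{38}\,{\rm kg\,m^2}$. In the absence of accretion, the rotational energy $\pi^2I_{zz}f^2/2$ must supply $P$, so

$$
-\dot f\ge k\varepsilon^2f^5,\qquad k=\frac{32\pi^4GI_{zz}}{5c^5}=1.89\times10^{-12}\,{\rm s^3}. \tag{2}
$$

Our population consists of the non-accreting NSs with $f\ge f_{\min}=20$ Hz. Of these, $N_{\rm band}$ lie below $f_{\max}=1726$ Hz. Angular brackets denote population averages, and $\varepsilon_{\rm av}=\langle\varepsilon\rangle$. We write $\Phi(f)$ for the frequency density and $S(f)$ for the fraction of stars above $f$.

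DSM model the SGWB as $\Omega_{\rm gw}(f)\propto N_{\rm band}\langle\varepsilon^2\rangle f^7\Phi(f)$. We keep the hypothesis behind this form.

**(H1)** Ellipticity and frequency are statistically independent.

We define the *age* $t$ of a star as the time since its birth or, if it was recycled, since accretion ended. Each star follows a *track* $\lambda$, which specifies $\varepsilon$ and the function $f(t)$.

**(H2)** Along each track, $\varepsilon$ is constant and $-\dot f/f^n$ does not increase with time, for a fixed $n\ge2$.

Our fiducial value is $n=3$. It covers any combination of GW braking and dipole braking by a constant or decaying magnetic field. Integrating equation (2) gives the usual age-based limit

$$
4k\varepsilon^2f^4t\le1 . \tag{3}
$$

By (H2), $u=f^{1-n}$ is a positive, concave function of $t$. Hence $u/t$ does not increase and $t\dot u\le u$. Equivalently,

$$
t f^{\,n-1}\ \text{is non-decreasing},\qquad -\dot f\le\frac{f}{(n-1)t}. \tag{4}
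$$

Let $B_\lambda(t)$ be the expected number of stars on track $\lambda$ with age at most $t$, including those that have left the band. For a continuum of tracks it is a density in $\lambda$.

**(H3)** There are $T$ and $\kappa\ge1$ such that, on every track,

$$
\frac{B_\lambda(t)}{t}\le\kappa\,\frac{B_\lambda(t')}{t'}\qquad(0<t\le t'\le T). \tag{5}
$$

A formation rate that has been constant or falling during the last $T$ has $\kappa=1$. One that has risen linearly from zero has $\kappa=2$. DSM obtain their $10^8$ Galactic NSs from a constant rate lasting $10^{10}$ yr, so our fiducial values are $\kappa=1$ and $T=10^{10}$ yr. We do not specify the distributions of birth spin, magnetic field or ellipticity.

For numerical values we use two log-normal densities, in which $\ln(f/{\rm Hz})$ has mean $\mu$ and standard deviation $\sigma$.

* **Model L** has $\mu=6.1$ and $\sigma=0.58$. It is the millisecond-pulsar distribution of Lorimer et al. (2015), in the form used by Agarwal et al. (2022).
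* **Model K** has $\mu=6.557$ and $\sigma=0.540$. It is a proxy for the kernel density estimate of DSM, which is not tabulated. It reproduces their peaks of $\Phi$ at 526 Hz and of $f^4\Phi$ at 1688 Hz.

We quote model L as our result, since it gives the weaker limits.

## 3 Methods

### 3.1 The spin-down limit of a NS population

Fix a frequency $f_1>f_{\min}$ and a track with $\varepsilon>0$. Let $t_1$ and $t_{\rm b}$ be the times that the track spends above $f_1$ and above $f_{\min}$. Equations (3) and (4) give

$$
t_1\le\frac{1}{4k\varepsilon^2f_1^4},\qquad \frac{t_1}{t_{\rm b}}\le\eta\equiv\left(\frac{f_{\min}}{f_1}\right)^{n-1}. \tag{6}
$$

Both hold trivially if the track starts below $f_1$, since then $t_1=0$.

Among the population members on this track, the fraction above $f_1$ is $s_\lambda=B_\lambda(t_1)/B_\lambda(t_{\rm b})$. There are two cases.

*Long-lived tracks, $t_{\rm b}\ge T$.* If $t_1\le T$, equation (5) gives $s_\lambda\le B_\lambda(t_1)/B_\lambda(T)\le\kappa t_1/T$. If $t_1>T$, the bound $s_\lambda\le\kappa t_1/T$ holds because $s_\lambda\le1$. The first inequality in (6) then yields

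$$
\varepsilon^2s_\lambda\le\frac{\kappa}{4kTf_1^4}. \tag{7}
$$

*Short-lived tracks, $t_{\rm b}<T$.* Equation (5) with $t'=t_{\rm b}$ gives $s_\lambda\le\kappa t_1/t_{\rm b}$. The second inequality in (6) yields

$$
\varepsilon^2s_\lambda\le\kappa\eta\,\varepsilon^2 . \tag{8}
$$

We now average over tracks, weighting each by its present share of the population. Tracks with $\varepsilon=0$ contribute nothing, so

$$
\left\langle\varepsilon^2\,\mathbf 1_{f\ge f_1}\right\rangle\le\frac{\kappa}{4kTf_1^4}+\kappa\eta\left\langle\varepsilon^2\right\rangle , \tag{9}
$$

where $\mathbf 1$ is an indicator function. By (H1), the left-hand side equals $S(f_1)\langle\varepsilon^2\rangle$. Therefore, under (H1)–(H3) and for every $f_1$ with $S(f_1)>\kappa\eta$,

$$
\boxed{\;\varepsilon_{\rm av}\le\left\langle\varepsilon^2\right\rangle^{1/2}\le\frac{1}{2f_1^2}\sqrt{\frac{\kappa}{kT\,[S(f_1)-\kappa\eta]}}\;} \tag{10}
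$$

Equation (8) is the step that removes the birth rate. Short-lived stars may form in any number, but they spend almost all of their time in the band at low frequency, so they cannot supply the fast rotators that $\Phi$ requires. An energy budget based on the supernova rate $R=10^{-2}\,{\rm yr^{-1}}$ would put $N_{\rm band}/R$ in place of $T$. That limit is weaker by a factor of 2.5 for $N_{\rm band}=1.6\times10^7$, and by 50 for $N_{\rm band}=4\times10^4$.

For $\kappa=1$, equation (10) is almost the best bound obtainable from $S(f_1)$. To see this, take stars of one ellipticity, formed at a constant rate for a time $T$ with arbitrarily fast spins, and braked only by GWs. As long as they all stay in the band and $t_1\le T$, they have $S(f_1)=t_1/T=(4kT\varepsilon^2f_1^4)^{-1}$. This is equality in (10) with $\eta$ omitted. For our fiducial values, omitting $\eta$ changes the bound by less than 0.3%.

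Spin-down can itself correlate $\varepsilon$ with $f$, so we also record a bound that does not use (H1). Equation (7) holds for every $f_1\ge f_{\min}$, and

$$
\min(f,f_{\max})^4=f_{\min}^4+\int_{f_{\min}}^{f_{\max}}4f_1^3\,\mathbf 1_{f\ge f_1}\,df_1 .
$$

Multiplying by $\varepsilon^2$ and averaging over the long-lived tracks gives

$$
\left\langle\varepsilon^2f^4\,\mathbf 1_{f\le f_{\max}}\mathbf 1_{t_{\rm b}\ge T}\right\rangle\le\frac{\kappa}{4kT}\left(1+4\ln\frac{f_{\max}}{f_{\min}}\right). \tag{11}
$$

Since $h_0^2\propto\varepsilon^2f^4$, this limits the in-band strain power of long-lived stars under any correlation between $\varepsilon$ and $f$.

### 3.2 Constraining the average ellipticity with an all-sky search

We now drop (H3) and, like DSM, consider isolated stars. McGloughlin et al. (2025) searched the whole sky for signals with

$$
800\le f/{\rm Hz}\le1686,\qquad -2.7\times10^{-9}\le\dot f/({\rm Hz\,s^{-1}})\le2\times10^{-10},
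$$

and found none. Outside listed disturbed sub-bands, they exclude $\varepsilon\ge1.96\times10^{-8}\,(d/100\,{\rm pc})$ at 90% confidence, for $I_{zz}=10^{38}\,{\rm kg\,m^2}$. The confidence is the recovered fraction of signals that are isotropic in sky position and orientation (Steltner et al. 2023). Abac et al. (2026a) report comparable sensitivity in this band with newer data.

For our $I_{zz}$, the efficiency is therefore at least 90% at the distance

$$
d=D\varepsilon,\qquad D=5.6\times10^6\ {\rm kpc}. \tag{12}
$$

Let $F$ be the set of frequencies where this holds, and $M$ the expected number of stars in $F$. We make three further assumptions.

**(H4)** Within the searched range, the efficiency does not depend on $\dot f$. At fixed frequency and sky position, it is a non-decreasing function of the optimal signal-to-noise ratio, as in standard sensitivity estimates (Wette 2012). Different stars are detected independently.

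**(H5)** Stars are placed independently and oriented isotropically, regardless of their intrinsic parameters. For $d\le4\ell$, their spatial probability density is at least $\nu_0e^{-d/\ell}$.

**(H6)** For $t\le t_*=1.3\times10^{12}$ s (about $4\times10^4$ yr), the expected number of Galactic NSs younger than $t$ is at most $Rt$, with $R=10^{-2}\,{\rm yr^{-1}}$.

Here (H2) is needed only over the most recent interval $t_*$.

Appendix A shows that a star in $F$ whose spin-down is in the searched range is detected with probability

$$
p(\varepsilon)\ge p_0\,g(\varepsilon/\varepsilon_\ell),\qquad p_0=1.86\,\nu_0\ell^3,\qquad \varepsilon_\ell=\frac{\sqrt2\,\ell}{3D}, \tag{13}
$$

where $g(x)=x^3e^{-x}$ for $x\le3$ and $g(x)=g(3)$ for $x>3$.

Call a star *old* if its age is at least $t_*$, and *young* otherwise. Applying equations (3) and (4) over the last $t_*$, every old star in $F$ has

$$
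\varepsilon\le5\times10^{-7},\qquad 0\le-\dot f\le1.3\times10^{-9}\,{\rm Hz\,s^{-1}} . \tag{14}
$$

All these stars are thus within the searched range.

Young stars may lie outside it, but their total ellipticity is small. With $f_a=800$ Hz, equation (3) bounds each ellipticity by $(2f_a^2\sqrt{kt})^{-1}$, which decreases with $t$. Integration by parts and (H6) give

$$
\mathbb E\sum_{\text{young in }F}\varepsilon\le\int_0^{t_*}\frac{R\,dt}{2f_a^2\sqrt{kt}}=\frac{R}{f_a^2}\sqrt{\frac{t_*}{k}}\equiv\Delta<4.2\times10^{-4}. \tag{15}
$$

Next, define $x_0$ by

$$
Mp_0\,g(x_0)=\ln20 , \tag{16}
$$

and put $x_c=4/(9x_0^2)$. We require

$$
x_0\le\tfrac13,\qquad x_c\,\varepsilon_\ell\ge5\times10^{-7}. \tag{17}
$$

Let $\tau(x)=g(x_0)+g'(x_0)(x-x_0)$ be the tangent to $g$ at $x_0$. We claim that $\tau\le g$ on $[0,x_c]$.

The function $g$ is convex on $[0,3-\sqrt3]$ and concave beyond. Convexity gives $\tau\le g$ on the first interval. In particular $\tau(0)\le0$, so

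$$
\tau(x)\le g'(x_0)\,x\le3x_0^2\,x\qquad(x\ge0). \tag{18}
$$

Since $x_c\ge4$, we have $\tau(x_c)\le4/3<27e^{-3}=g(x_c)$. The concave function $g-\tau$ is non-negative at both ends of $[3-\sqrt3,x_c]$, and hence throughout. This proves the claim.

By (14) and (17), every old star in $F$ has $x=\varepsilon/\varepsilon_\ell\le x_c$. The expected number of detections $\Lambda$ therefore satisfies

$$
\begin{aligned}
\Lambda&\ge p_0\,\mathbb E\sum_{\text{old in }F}\tau(x)
=p_0\left[M\tau\!\left(\frac{\varepsilon_{\rm av}}{\varepsilon_\ell}\right)-\mathbb E\sum_{\text{young in }F}\tau(x)\right]\\
&\ge Mp_0\,\tau\!\left(\frac{\varepsilon_{\rm av}-\Delta/M}{\varepsilon_\ell}\right).
\end{aligned} \tag{19}
$$

The equality uses (H1) and the linearity of $\tau$. The last step uses (15) and (18).

If the final argument of $\tau$ exceeds $x_0$, then $\Lambda>\ln20$, and the probability of no detection is at most $e^{-\Lambda}<0.05$. The null result thus gives, at 95% frequentist confidence,

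$$
\boxed{\;\varepsilon_{\rm av}\le x_0\,\varepsilon_\ell+\frac{\Delta}{M}\;} \tag{20}
$$

No prior on $\varepsilon_{\rm av}$ enters. Without (H1), equation (20) still bounds the mean ellipticity of the stars in $F$.

## 4 Results of the analyses

All values follow from equations (10), (11) and (20), with the inputs in Appendix B. Upper limits are rounded upwards.

### 4.1 Galactic NS results

We choose $f_1=1$ kHz, which is well inside the range of observed pulsar spins. For $n=3$ and $\kappa=1$, equation (10) becomes

$$
\left\langle\varepsilon^2\right\rangle^{1/2}\le\frac{6.48\times10^{-10}}{\sqrt{S(1\,{\rm kHz})-4\times10^{-4}}}\left(\frac{10^{10}\,{\rm yr}}{T}\right)^{1/2}. \tag{21}
$$

Model L has $S(1\,{\rm kHz})=0.0818$, and so

$$
\varepsilon_{\rm av}\le\left\langle\varepsilon^2\right\rangle^{1/2}\le2.3\times10^{-9}. \tag{22}
$$

This is 7.8 times below the DSM limit at $N_{\rm band}=1.6\times10^7$. It is also below their limit over the whole range they consider, $10^4\le N_{\rm band}\le10^8$. It is 600 times below the limit of Agarwal et al. (2022), who use the same frequency distribution.

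**Table 1.** The spin-down limit under changes to the assumptions. Parameters not listed keep their fiducial values.

| Case | Limit on $\langle\varepsilon^2\rangle^{1/2}/10^{-9}$ |
|---|---|
| Model L (fiducial) | 2.3 |
| Model K | 1.3 |
| $S(1\,{\rm kHz})=0.02$ | 4.7 |
| $n=2$ | 2.7 |
| $\kappa=2$ | 3.3 |
| $T=10^9$ yr | 7.2 |
| $n=2$, $\kappa=2$ and $T=10^9$ yr together | 15 |

Every entry in Table 1 is below the DSM limit. Nor does the improvement depend on our choice of log-normal models. Equation (21) is below $1.8\times10^{-8}$ whenever $S(1\,{\rm kHz})>1.7\times10^{-3}$. Among the 489 in-band pulsars counted by Reed et al. (2021), PSR J1748−2446ad alone supplies that fraction.

If (H1) is dropped, we can divide equation (11) by $\langle f^4\mathbf 1_{f\le f_{\max}}\rangle$. For model L, long-lived stars then produce no more in-band strain power than a population with a common ellipticity of $5.2\times10^{-9}$.

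Table 2 gives the direct limit for three disc models. The first two use the profiles of Agarwal et al. (2022). The third is a thick disc from Reed et al. (2021), which allows for natal kicks.

**Table 2.** Direct 95% limits on $\varepsilon_{\rm av}$ for $N_{\rm band}=1.6\times10^7$. The DSM limit is $18\times10^{-9}$.

| Disc | $\nu_0$ (kpc$^{-3}$) | $\ell$ (kpc) | $\varepsilon_\ell/10^{-8}$ | $x_0$ (L, K) | Limit$/10^{-9}$ (L) | Limit$/10^{-9}$ (K) |
|---|---|---|---|---|---|---|
| Gaussian (fiducial) | $1.5\times10^{-3}$ | 0.49 | 4.125 | 0.1781, 0.1262 | **7.6** | 5.3 |
| Exponential | $6.3\times10^{-4}$ | 0.97 | 8.165 | 0.1178, 0.0839 | 9.9 | 7.0 |
| Thick | $4.0\times10^{-4}$ | 1.4 | 11.79 | 0.0942, 0.0673 | 11.4 | 8.1 |

In every case $x_0<0.18$ and $x_c\varepsilon_\ell>5.7\times10^{-7}$, so conditions (17) hold. The young-star term $\Delta/M$ is at most $2.2\times10^{-10}$. Tripling the supernova rate would raise the fiducial limit by only 6%.

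For the thick disc, table 2 of Reed et al. (2021) reaches three probed stars at a common ellipticity between $3.2\times10^{-8}$ and $5.6\times10^{-8}$. Our limit is lower and applies to the mean of an arbitrary distribution. Much of the numerical gain comes from the deeper search. A factor of 1.6 comes from the treatment of orientations in Appendix A.

### 4.2 Hotspot results

Equation (10) contains neither a distance nor a number of stars. Following DSM, we assign the Galactic frequency distribution to the clusters. Their stellar populations are mostly old, which motivates keeping $\kappa=1$ and $T=10^{10}$ yr. Equation (22) then holds for each cluster.

**Table 3.** Limits on $\varepsilon_{\rm av}$ in the hotspots. The DSM values assume $N_{\rm band}=1.6\times10^{10}$.

| Hotspot | DSM limit | Spin-down limit | Ratio |
|---|---|---|---|
| Virgo | $3.6\times10^{-7}$ | $2.3\times10^{-9}$ | 156 |
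| Fornax | $3.5\times10^{-7}$ | $2.3\times10^{-9}$ | 152 |
| Antlia | $7.6\times10^{-7}$ | $2.3\times10^{-9}$ | 330 |
| Centaurus | $9.6\times10^{-7}$ | $2.3\times10^{-9}$ | 417 |
| Hydra | $11.8\times10^{-7}$ | $2.3\times10^{-9}$ | 513 |

Even the last row of Table 1 improves every hotspot limit by more than a factor of 20.

## 5 Discussions and conclusions

We have obtained two limits on the average ellipticity that include unseen NSs and leave the shape of the ellipticity distribution free. The spin-down limit is $2.3\times10^{-9}$ for both the Galaxy and the hotspots. It is comparable to the ensemble limits for known pulsars, which concern a different and much smaller sample. The direct Galactic limit is $7.6\times10^{-9}$, and ranges from $5.3\times10^{-9}$ to $1.14\times10^{-8}$ across the models considered.

Each limit uses information that a cross-correlation search does not need. Equation (10) is indirect and is only as reliable as (H1)–(H3). It does not cover accreting stars, deformations that grow late in life, or a recent burst in the formation of fast rotators. Equation (20) avoids assumptions about long-term evolution, but it requires a local density and applies only to isolated Galactic stars. We have not improved the *direct* limits on the hotspots. As in DSM, extending either limit from the fast rotators to the whole band relies on (H1).

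Because equation (10) bounds $\langle\varepsilon^2\rangle$, it also bounds the background. Under our hypotheses, the Galactic SGWB has at least 60 times less energy density than it would have at the DSM ellipticity limit. For the hotspots the factor exceeds $2\times10^4$. Agarwal et al. (2022) forecast a one-year, $1\sigma$ sensitivity of $4.1\times10^{-8}$ for third-generation detectors observing $4\times10^4$ millisecond pulsars. Equation (22) limits the expected signal-to-noise ratio of that search to about $3\times10^{-3}$. A detection would therefore indicate that one of (H1)–(H3) fails, or that the population is far larger.

The direct limit can be tightened with existing data. We used a single reach $D$ for the whole searched band and ignored all stars below 800 Hz. Tabulated, frequency-dependent efficiencies would add detection volume in both respects.

## Data Availability

No new data were generated. All inputs are taken from the cited publications.

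## References

Abac A. G., et al., 2026a, arXiv:2603.14168

Abac A. G., et al., 2026b, arXiv:2612.32267

Agarwal D., Suresh J., Mandic V., Matas A., Regimbau T., 2022, arXiv:2204.08378

De Lillo F., Suresh J., Miller A. L., 2022, arXiv:2203.03536 (DSM)

D'Onofrio L., et al., 2023, arXiv:2311.08229

Jaranowski P., Królak A., Schutz B. F., 1998, Phys. Rev. D, 58, 063001

Knispel B., Allen B., 2008, Phys. Rev. D, 78, 044031

Lorimer D. R., et al., 2015, MNRAS, 450, 2185

McGloughlin B., et al., 2025, arXiv:2508.20073

Phinney E. S., 2001, arXiv:astro-ph/0108028

Prabhu G., et al., 2024, arXiv:2403.00502

Reed B. T., Deibel A., Horowitz C. J., 2021, ApJ, 921, 89

Rosado P. A., 2012, Phys. Rev. D, 86, 104007

Steltner B., et al., 2023, arXiv:2303.04109

Talukder D., Thrane E., Bose S., Regimbau T., 2014, Phys. Rev. D, 89, 123008

Tenorio R., 2023, arXiv:2310.12097

Wade L., et al., 2012, arXiv:1209.2971

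Wette K., 2012, Phys. Rev. D, 85, 042003

Wette K., et al., 2008, arXiv:0802.3332

Woan G., Pitkin M. D., Haskell B., Jones D. I., Lasky P. D., 2018, ApJ, 863, L40

## Appendix A: Derivation of the detection probability

Here we prove equation (13). The argument allows any shape of the efficiency curve and any dependence of that curve on sky position.

### A1 Dependence on orientation

Fix the frequency and sky position. Let $y=|\cos\iota|$, where $\iota$ is the inclination, so that $y$ is uniform on $[0,1]$. The squared optimal signal-to-noise ratio is (Jaranowski, Królak & Schutz 1998)

$$
\rho^2=h_0^2\left[\tfrac14a\,(1+y^2)^2+b\,y^2\right],
$$

where $a,b\ge0$ are noise-weighted time integrals of the squared antenna patterns, summed over detectors.

Changing the polarisation angle $\psi$ rotates the pair of antenna patterns through $2\psi$. Hence $a+b$ is independent of $\psi$, and $a-b=\beta(a+b)\cos4(\psi-\psi_0)$ for some $\psi_0$ and $0\le\beta\le1$. It follows that $\rho^2=h_0^2(a+b)W/8$, where

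$$
W=w(y)+\beta(1-y^2)^2\cos4(\psi-\psi_0),\qquad w(y)=1+6y^2+y^4 . \tag{A1}
$$

Note that $0\le W\le8$. Jensen's inequality in $\psi$ gives, at every sky position,

$$
\mathbb E\,W^{3/2}\ge\int_0^1w^{3/2}dy\ge\frac{1.09+1.92+4.10+8.54+16.63}{5}>6.45 . \tag{A2}
$$

The second step is the five-panel midpoint rule, which underestimates the integral of a convex function.

By (H4), we may regard the efficiency curve as the distribution function of a threshold $\Theta\in[0,\infty]$. We normalise it so that a star is detected when

$$
(D\varepsilon/d)^2\,W\ge\Theta . \tag{A3}
$$

At fixed frequency and sky position, $\Theta$ is independent of orientation, distance and ellipticity. Equation (12) says that $\Pr(W<\Theta)\le0.1$ after averaging isotropically over the sky.

### A2 A bound on the threshold

We claim that, for every fixed $\theta\in[0,\infty]$ and every $\beta$,

$$
\max(\theta,1)^{-3/2}\ge1-3.4\,\Pr(W<\theta). \tag{A4}
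$$

This is immediate if $\theta\le1$ or $\theta>8$. Otherwise, write $\theta=w(y_0)$ with $0<y_0\le1$. We have $W<\theta$ whenever $y<y_0$ and the cosine in (A1) is non-positive, so $\Pr(W<\theta)\ge y_0/2$. It remains to show that

$$
w(y_0)^{-3/2}\ge1-1.7\,y_0 .
$$

Put $v=2.55\,y_0$, so that the right-hand side is $1-2v/3$. Only $v<3/2$ needs attention. There $y_0<0.6$, and so $w(y_0)\le1+6.36\,y_0^2\le1+v^2$. It is enough to check that

$$
(1-2v/3)^2(1+v^2)^3\le1\qquad(0\le v\le3/2).
$$

The left-hand side equals 1 at $v=0$ and 0 at $v=3/2$. Its interior stationary points solve $8v^2-9v+2=0$. They are $v=0.305$ and $v=0.820$, where it equals 0.83 and 0.96. This proves (A4).

Averaging (A4) over $\Theta$ and the sky gives

$$
\mathbb E\max(\Theta,1)^{-3/2}\ge1-0.34=0.66 . \tag{A5}
$$

### A3 The sensitive volume

By (A3), a star is detected whenever

$$
d\le r\equiv D\varepsilon\sqrt{W/\max(\Theta,1)} .
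$$

At each sky position, $W$ and $\Theta$ are independent and (A2) holds. Together with (A5), this gives

$$
\mathbb E\,r^3\ge6.45\times0.66\,(D\varepsilon)^3\ge4.25\,(D\varepsilon)^3 . \tag{A6}
$$

The sensitive volume is thus at least 4.25 times that of the sphere defined by the 90% limit.

Suppose $x=\varepsilon/\varepsilon_\ell\le3$. Then $r\le\sqrt8\,D\varepsilon=4\ell x/3\le4\ell$, so (H5) applies. The mean radius in a uniform ball of radius $r$ is $3r/4$, and Jensen's inequality gives

$$
p(\varepsilon)\ge\nu_0\,\mathbb E\int_0^r4\pi s^2e^{-s/\ell}ds
\ge\frac{4\pi}{3}\nu_0\,\mathbb E\left[r^3e^{-3r/4\ell}\right]
\ge\frac{4\pi}{3}\,4.25\,\nu_0(D\varepsilon)^3e^{-x}.
$$

Substituting $D\varepsilon=\sqrt2\,\ell x/3$ yields $p\ge1.86\,\nu_0\ell^3x^3e^{-x}$. For $x>3$, the bound at $x=3$ still applies because $p$ is non-decreasing in $\varepsilon$. This proves equation (13).

## Appendix B: Numerical inputs

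### B1 Frequency distributions

For a log-normal density, $S(f)=Q[(\ln(f/{\rm Hz})-\mu)/\sigma]$, where $Q$ is the upper tail of the standard normal distribution. The mass below 20 Hz is negligible in both models. The peaks of $\Phi$ and $f^4\Phi$ lie at $e^{\mu-\sigma^2}$ and $e^{\mu+3\sigma^2}$ Hz, which fixes model K.

| Model | $S(855\,{\rm Hz})$ | $S(1000\,{\rm Hz})$ | $S(1686\,{\rm Hz})$ | $S(1726\,{\rm Hz})$ |
|---|---|---|---|---|
| L | 0.1308 | 0.0818 | 0.0109 | 0.0098 |
| K | 0.3595 | 0.258 | 0.0529 | 0.0484 |

McGloughlin et al. (2025) set no limit in two groups of sub-bands covering about 0.5% and 0.8% of their range, in one 1-Hz band, and in 79 half-Hz bands. These total about 52 Hz. Both densities decrease above 800 Hz, so removing the interval 800–855 Hz overestimates the loss. Hence

$$
M\ge N_{\rm band}\,\frac{S(855\,{\rm Hz})-S(1686\,{\rm Hz})}{1-S(1726\,{\rm Hz})}.
$$

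For $N_{\rm band}=1.6\times10^7$, we use $M=1.93\times10^6$ for model L and $M=5.15\times10^6$ for model K. A larger $M$ only lowers the limit (20).

To evaluate equation (11) for model L, we use

$$
\left\langle f^4\mathbf 1_{f\le f_{\max}}\right\rangle=e^{4\mu+8\sigma^2}\,Q\!\left(4\sigma-\frac{\ln1726-\mu}{\sigma}\right){\rm Hz^4}=2.95\times10^{11}\,{\rm Hz^4}.
$$

### B2 Spatial distributions

Let $\varpi$ and $z$ be Galactocentric cylindrical coordinates. We treat the published profiles as volume densities, normalised as

$$
\nu=\frac{e^{-\varpi^2/2\varpi_0^2-|z|/z_0}}{4\pi\varpi_0^2z_0}\quad\text{(Gaussian and thick)},\qquad
\nu=\frac{e^{-\varpi/\varpi_0-|z|/z_0}}{4\pi\varpi_0^2z_0}\quad\text{(exponential)}.
$$

The parameters $(\varpi_0,z_0)$, in kpc, are $(7.5,\,0.5)$ for the Gaussian disc, $(4,\,1)$ for the exponential disc and $(5,\,2)$ for the thick disc. Following the respective papers, we place the Sun at $\varpi=8.12$ kpc for the first two and at 8.25 kpc for the third. We take its height to be 20.8 pc.

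The densities at the Sun are then $1.51\times10^{-3}$, $6.40\times10^{-4}$ and $4.04\times10^{-4}\,{\rm kpc^{-3}}$. Within a distance $4\ell$ of the Sun, $\ln\nu$ falls by at most $2.01\,d$, $1.0308\,d$ and $0.67\,d$ respectively, with $d$ in kpc. Hence (H5) holds with the values of $\nu_0$ and $\ell$ in Table 2.
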